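\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\xx}{\langle x\rangle}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\noindent
{\Large {\bf Rational solutions of the multi-component KP hierarchy}}
\vskip 9 mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

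\begin{abstract}
Kac and van de Leur found all polynomial tau-functions of the $s$-component KP hierarchy and of its reductions. We find all formal tau-functions $(\tau^m)$ for which the functions $\partial^2\log\tau^m$ are rational along a single flow $\partial$. No assumption is made on the poles, on the behaviour at infinity, or on the dependence on the other times. These tau-functions are obtained from points of the spin Calogero--Moser spaces by block triangular differential operators in a formal spectral parameter. It suffices to impose rationality for one charge $m$ in the interior of the support. We also show that one polynomial interior component makes the whole tau-function polynomial, and we parametrize the polynomial tau-functions without repetitions.

\medskip\noindent
{\it Keywords:} multi-component KP, tau-functions, rational solutions, Calogero--Moser spaces

\medskip\noindent
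{\it Math. Subject Classification (2020):} 14M15, 17B67, 35Q53, 37K10
\end{abstract}

\section{Introduction}

The KP hierarchy and its $s$-component version go back to Sato \cite{S}. The tau-function of the latter \cite{DJKM}, \cite{KL1} is a collection of functions $\tau^m$ of the times $t=(t_k^{(a)})$, labelled by charges $m\in\Z^s$. Kac and van de Leur \cite{KL2} gave a determinant formula for all polynomial tau-functions, that is, those with finitely many non-zero components, each of them a polynomial. They did the same for the reduction $\partial\tau=0$, where
\begin{equation}\label{flow}
\partial=\frac{\partial}{\partial t^{(1)}_{n_1}}+\cdots+\frac{\partial}{\partial t^{(s)}_{n_s}}
\end{equation}
and $n_1,\dots,n_s$ are positive integers. Another formula for these tau-functions is in \cite{KRL}.

In the present paper the $\tau^m$ are arbitrary formal power series, and we ask only that the potentials $u^m=\partial^2\log\tau^m$ be rational along the flow (\ref{flow}). We find all such tau-functions (Theorem \ref{main}). Each of them comes from matrices satisfying $[X,Y]+1=vw$, a formal change of the spectral parameter, and a block triangular matrix differential operator in this parameter. Rationality of the single function $u^m$ is enough, provided that $\tau^{m+\alpha}\neq0$ for all roots $\alpha$.

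For $s=n_1=1$ the rational solutions that decay at infinity are known from the work of Krichever \cite{Kr}, Shiota \cite{Sh} and Wilson \cite{W1}. For $s>1$ and $n_a=1$, the poles of generic solutions were related to the spin Calogero--Moser system \cite{GH} in \cite{KBBT} and \cite{PZ}, and families of rational solutions were constructed in \cite{BGKa}, \cite{T}, \cite{W2} and \cite{CS}. Our Calogero--Moser vector is the fermionic form of the Baker function in \cite{W2}. The closest results are those of Baranovsky, Ginzburg and Kuznetsov \cite{BGK} and of Ben-Zvi and Nevins \cite{BN}. They identify moduli spaces of framed $\mathcal D$-modules with spin Calogero--Moser spaces, and \cite{BN} also matches the multi-component KP flows with the Calogero--Moser flows. There the behaviour of the whole Lax operator at infinity is part of the data. Our Theorem \ref{bounded}, on tau-functions of bounded degree, is in substance a matrix version of this correspondence. We give it a short direct proof, which recovers the matrices from the solution by Kalman's realization construction \cite{KFA}. What Theorem \ref{main} adds is that the hypothesis concerns only the scalar functions $u^m$, or just one of them, and that nothing is assumed at infinity. The degrees of the components may then be unbounded.

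Returning to the setting of \cite{KL2}, we show that one polynomial interior component forces the whole tau-function to be polynomial, and we parametrize the polynomial tau-functions bijectively (Theorem \ref{poly}). The reduced tau-functions of \cite{KL2} are those for which the matrices have size zero. We end with 2-component examples, which show that neither the differential operator nor the condition on $m$ can be dropped.

\section{The fermionic formulation of the multi-component KP hierarchy}

Let $V=\C((z^{-1}))^s$, with standard basis $e_1,\dots,e_s$, and let $V_-=z^{-1}\C[[z^{-1}]]^s$. The subspaces $z^kV_-$ define the topology of $V$, and $V^*$ is the continuous dual. We also write $e_a$ for the basis of $\Z^s$, and call the vectors $e_a-e_b$, $a\ne b$, {\it roots}. For $J\subset\{1,\dots,s\}$ let $V_J$ be the sum of the components of $V$ indexed by $J$, and let $m_J=\sum_{a\in J}m_a$.

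Consider the subsets $S\subset\{1,\dots,s\}\times\Z$ which differ from $S_0=\{(a,k)\,|\,k\ge0\}$ in finitely many elements. Let $|S\rangle$ be the semi-infinite wedge of the $z^ke_a$ with $(a,k)\in S$. Its {\it charge} $m(S)\in\Z^s$ counts, in each component, the elements of $S\setminus S_0$ minus those of $S_0\setminus S$. Its {\it energy} is
\[
\E(S)=\sum_{(a,k)\in S\triangle S_0}\left|k+\tfrac12\right|\ \ge\ \tfrac12\sum_a m(S)_a^2 .
\]
Let $F$ be the span of the $|S\rangle$, and let $\hat F$ be the space of all formal sums $g=\sum p_S|S\rangle$. We call the $p_S$ the {\it coordinates} of $g$, and write $|0\rangle=|S_0\rangle$ and $p_0=p_{S_0}=\langle0|g\rangle$. The part of $g$ of charge $m$ is $g^m$. The wedging and contracting operators $\psi^+(f)$, $f\in V$, and $\psi^-(\phi)$, $\phi\in V^*$, act on $\hat F$.

By a {\it solution} we mean a non-zero $g\in\hat F$ of fixed total charge $m_1+\cdots+m_s$ such that
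\begin{equation}\label{KP}
\sum_{a,k}\psi^+(z^ke_a)g\otimes\psi^-((z^ke_a)^*)g=0 .
\end{equation}
These are the Pl\"ucker relations for the $p_S$. We use the following standard facts (see \cite{S}, \cite{SW}, \cite{KL1}), which hold over any field containing $\C$.

(i) Let $\Gr(V)$ be the set of subspaces $W$ for which $W\to V/V_-$ has finite-dimensional kernel and cokernel. Solutions, up to a factor, correspond bijectively to points $W\in\Gr(V)$, by $W=\{f\,|\,\psi^+(f)g=0\}$. We write $g=g_W$. Its total charge is the index of $W$, and it spans the space of vectors of this total charge killed by $\psi^+(W)$. Moreover $W^\perp=\{\phi\,|\,\psi^-(\phi)g=0\}$, and $p_S\ne0$ if and only if $W$ projects bijectively onto the span of the $z^ke_a$, $(a,k)\in S$.

(ii) A continuous operator $A$ on $V$ lifts to an operator $\hat A$ on $\hat F$, unique up to an additive constant, with $[\hat A,\psi^+(f)]=\psi^+(Af)$ and $[\hat A,\psi^-(\phi)]=-\psi^-(\phi A)$. The series $e^{x\hat A}g$ satisfies (\ref{KP}) if $g$ does.

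(iii) A topological automorphism $G$ of $V$ lifts to an operator $\hat G$, unique up to a factor, with $\hat G\psi^+(f)=\psi^+(Gf)\hat G$ and $\hat G\psi^-(\phi)=\psi^-(\phi G^{-1})\hat G$. It maps $g_W$ to $g_{GW}$. If $G$ commutes with $A$, then $\hat G\hat A\hat G^{-1}-\hat A$ is a constant. In particular, if $G$ preserves $V_J$ and $V_{J^c}$, then $\hat G$ shifts $m_J$ by a constant.

(iv) For each of the operators $\psi^\pm$, $\hat A$, $\hat G$, every coordinate of the image of $g$ is a finite linear combination of the coordinates of $g$.

The {\it support} of $g$ is $\supp\,g=\{m\,|\,g^m\ne0\}$. A point $m$ of the support is {\it interior} if $m+\alpha\in\supp\,g$ for all roots $\alpha$. For $s=1$ this condition is empty.

The {\it window} of size $L$ consists of the $S$ with $S\triangle S_0\subset\{1,\dots,s\}\times[-L,L)$. The coordinates of a solution in a window satisfy the Pl\"ucker relations of a finite-dimensional Grassmannian. The next lemma expresses the convexity of the support, known for polynomial tau-functions from \cite{KL1}.

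\begin{lemma}\label{rado}
Let $g$ be a solution, and let $m\notin\supp\,g$ have the same total charge as $g$. Then there is a proper non-empty $J$ such that $m'_J>m_J$ for all $m'\in\supp\,g$.
\end{lemma}
\begin{proof}
We use Rado's theorem \cite{R} in the following form. Let a finite matroid be partitioned into sets $E_a$, and let the integers $k_a\ge0$ add up to its rank. A basis with $k_a$ elements in each $E_a$ exists if, for every $I$, some basis has at least $k_I$ elements in $\bigcup_{a\in I}E_a$.

If there is no $J$ as stated, then, passing to complements, for each $I$ there is a $p_S\neq0$ with $m(S)_I\ge m_I$. Take a window containing these $S$, of size $L\ge\max|m_a|$. The non-zero coordinates in it give the bases of a matroid. Rado's theorem with $k_a=L+m_a$ shows that $m\in\supp\,g$.
\end{proof}

\begin{lemma}\label{face}
Let $g=g_W$ and let $J$ be proper and non-empty. Put $W'=W\cap V_J$, and let $W''$ be the projection of $W$ to $V_{J^c}$. Then $m_J$ is bounded below on $\supp\,g$ if and only if $W'\in\Gr(V_J)$. In this case $W''\in\Gr(V_{J^c})$, and the sum $h$ of the $g^m$ with minimal $m_J$ equals $g_{W'}\otimes g_{W''}$.
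\end{lemma}
\begin{proof}
If $W'\in\Gr(V_J)$ and $p_S\ne0$, then the projection in (i) is injective on $W'$. Hence $m(S)_J$ is at least the index of $W'$.

Conversely, let $m_J$ be bounded below. Taking the lowest part of (\ref{KP}), we see that $h$ is a solution, $h=g_{\tilde W}$. The lowest parts of the equations $\psi^+(W)g=0$ give $W'\oplus W''\subset\tilde W$. In particular $W''$ is discrete, hence closed. The lowest parts of $\psi^-(W^\perp)g=0$ show that $\tilde W$ is killed by the projection of $W^\perp$ to $V_J^*$ and by $W^\perp\cap V_{J^c}^*$. This gives the opposite inclusion.
\end{proof}

\begin{lemma}\label{integral}
Let $f=p_{S_1}\cdots p_{S_k}$, where the $S_i$ have the same total charge and $\sum_i m(S_i)=km$ with $m\in\Z^s$. Modulo the Pl\"ucker relations there is an identity
\[
f^r+a_1f^{r-1}+\cdots+a_r=0,
\]
in which $a_i$ is a polynomial in the coordinates of charge $m$, homogeneous of degree $ik$ and of energy $i\sum_j\E(S_j)$.
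\end{lemma}
\begin{proof}
Let $\mathcal R$ be the homogeneous coordinate ring of the Grassmannian of a window containing the $S_i$. Let $\mathcal R'_l$ be the span of the products of $l$ coordinates whose charges add up to $lm$. Then $\mathcal R'=\bigoplus_l\mathcal R'_l$ is the ring of invariants of a torus, so it is finitely generated.

By Lemma \ref{rado}, wherever $\mathcal R'_1$ vanishes, so do all $\mathcal R'_l$ with $l>0$. By the Nullstellensatz, each element of such an $\mathcal R_l'$ has a power in $\mathcal R\mathcal R'_1$, and hence, projecting to the invariants, in $\mathcal R'\mathcal R'_1$. So $\mathcal R'/\mathcal R'\mathcal R'_1$ is finite-dimensional, and $\mathcal R'$ is a finite module over $\C[\mathcal R'_1]$. Thus $f$ is integral over $\C[\mathcal R'_1]$. The Pl\"ucker relations are homogeneous in degree and energy, so we may take the homogeneous part of the equation.
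\end{proof}

\section{The bosonic formulation}

The boson-fermion correspondence \cite{KL1} identifies $g^m$ with a formal power series $\tau^m\in\C[[t]]$. For $k>0$, the lifts of multiplication of the $a$-th component by $z^k$, $1$ and $z^{-k}$ act on $\tau^m$ as $\partial/\partial t_k^{(a)}$, $m_a$ and $kt_k^{(a)}$. The polynomial tau-functions are the solutions in $F$.

Let $\xi(t^{(a)},z)=\sum_kt^{(a)}_kz^k$, and let $t+[z^{-1}]_a$ denote the shift $t_k^{(a)}\mapsto t_k^{(a)}+z^{-k}/k$. Equation (\ref{KP}) becomes the following identity, for all $\mu,\nu\in\Z^s$ (see \cite{KL2}):
\begin{equation}\label{bil}
\begin{aligned}
\Res_z\sum_{a=1}^s&(-1)^{\sum_{c<a}(\mu_c+\nu_c)}z^{\mu_a-\nu_a-2}e^{\xi(t^{(a)}-y^{(a)},z)}\\
&\times\tau^{\mu-e_a}(t-[z^{-1}]_a)\,\tau^{\nu+e_a}(y+[z^{-1}]_a)=0 .
\end{aligned}
\end{equation}

We need four of its consequences, the differential Fay identities (cf.\ \cite{Teo}). Fix $m$ in the support. Put $\partial_a=\partial/\partial t_1^{(a)}$,
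\[
\ell_a=\ell_a^m=\partial_a\log\tau^m,\qquad \beta_{ab}=\tau^{m+e_a-e_b}/\tau^m\quad(a\ne b).
\]
Given $a$ and $b$, let $\sigma_1$, $\sigma_2$ be the shifts by $[z_1^{-1}]_a$ and $[z_2^{-1}]_b$, and let
\[
\rho=\frac{\tau^m\cdot\sigma_1\sigma_2\tau^m}{\sigma_1\tau^m\cdot\sigma_2\tau^m}.
\]
Then
\begin{align}
\rho&=1-\frac{\sigma_1\ell_a-\sigma_2\ell_a}{z_1-z_2}&&(a=b),\label{F1}\\
\rho&=1\pm\frac{\sigma_1\beta_{ab}\cdot\sigma_2\beta_{ba}}{z_1z_2}&&(a\ne b),\label{F2}\\
\frac{\beta_{ab}}{\sigma_1\beta_{ab}}&=1-\frac{\sigma_1\ell_a^{m+e_a-e_b}-\ell_a^m}{z_1}&&(a\neq b,\ \beta_{ab}\ne0),\label{F3}\\
\sigma_1\beta_{cb}-\beta_{cb}&=\pm\frac{\beta_{ca}\cdot\sigma_1\beta_{ab}}{z_1}&&(a,b,c\mbox{ distinct}).\label{F4}
\end{align}
For $(\mu,\nu)=(m+e_a,m-e_a)$, equation (\ref{bil}) says in particular that $\tau^m$ is a 1-component KP tau-function in $t^{(a)}$, and (\ref{F1}) is its usual differential Fay identity. The same $(\mu,\nu)$ with $t=y+[z_1^{-1}]_a+[z_2^{-1}]_b$ gives (\ref{F2}). For (\ref{F3}) and (\ref{F4}) put $t=y+[z_1^{-1}]_a$, and take $(\mu,\nu)=(m+2e_a-e_b,m-e_a)$ and $(m+e_c,m-e_b)$ respectively.

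Comparing (\ref{F2}) with its coefficients of $z_1^{-1}$ and of $z_2^{-1}$, we get, for $a\ne b$,
\begin{equation}\label{F5}
\partial_a\ell_b=\pm\beta_{ab}\beta_{ba},\qquad
(\rho-1)\,\partial_a\ell_b=(\sigma_1\ell_b-\ell_b)(\sigma_2\ell_a-\ell_a).
\end{equation}
In particular $\rho=1$ if $\partial_a\ell_b=0$.

\section{Rational solutions of the multi-component KP}

Fix positive integers $n_1,\dots,n_s$, with sum $n$, and let $\partial$ be as in (\ref{flow}). Let $\K$ be the field of fractions of $\C[[t]]$. For $f\in\K$ put
\[
f\xx=\sum_{j\ge0}\frac{x^j}{j!}\,\partial^jf\in\K[[x]].
\]
This is $f$ with each $t^{(a)}_{n_a}$ replaced by $t^{(a)}_{n_a}+x$.

\begin{definition}
An element $f\in\K$ is called rational if $f\xx\in\K(x)$.
\end{definition}

A {\it spectral parameter} is an operator $\zeta=\mathrm{diag}(\zeta_1,\dots,\zeta_s)$ on $V$, where $\zeta_a=z^{n_a}+\sum_{k\ge0}\zeta_{ak}z^{-k}$. Its lift acts on the component of charge $m$ as
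\begin{equation}\label{zeta}
\hat\zeta=\partial+\sum_a\zeta_{a0}m_a+\sum_{a}\sum_{k>0}k\zeta_{ak}t_k^{(a)}+\mbox{const}.
\end{equation}
Identify $\C^n$ with the span of the $z^ie_a$, $0\le i<n_a$. Then $V=\C((\zeta^{-1}))^n$ and $V_-=\zeta^{-1}\C[[\zeta^{-1}]]^n$, and the derivative $\partial_\zeta$ acts on $V$. Put $H=\C[\zeta]^n$. We normalize $g_H$ by $p_0=1$. It has charge $0\in\Z^s$.

A {\it Calogero--Moser quadruple} of size $N\ge0$ consists of $N\times N$ matrices $X$ and $Y$, an $N\times n$ matrix $v$ and an $n\times N$ matrix $w$, such that
\begin{equation}\label{CM}
[X,Y]+1=vw .
\end{equation}
Define $B:V\to\C^N$ and $C:\C^N\to V_-$ by
\[
B\Big(\sum_kf_k\zeta^k\Big)=\sum_{k\ge0}Y^kvf_k,\qquad C=\sum_{k\ge0}wY^k\zeta^{-k-1}.
\]
Let $B_i\in V^*$ be the rows of $B$, and let $C_j\in V_-$ be the columns of $C$. Since $BC=0$, the operators $\psi^+(C_j)$ and $\psi^-(B_i)$ all anticommute. Put
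\begin{equation}\label{vector}
g(X,Y,v,w)=\det X\cdot\exp\Big(\sum_{i,j}(X^{-1})_{ji}\,\psi^+(C_j)\psi^-(B_i)\Big)g_H .
\end{equation}
By Jacobi's formula for the minors of $X^{-1}$, this is a polynomial in the entries of $X$, so it is defined for singular $X$ as well. It has finitely many non-zero components.

Finally, consider an ordered partition $I_1,\dots,I_r$ of $\{1,\dots,s\}$, and put $J_j=I_1\cup\dots\cup I_j$. A {\it triangular pair} $(G,D)$ for this partition consists of
\begin{itemize}
\item a matrix $G\in GL_n(\C((\zeta^{-1})))$ which preserves each $V_{I_j}$;
\item an operator $D\in\mathrm{Mat}_n(\C((\zeta^{-1}))[\partial_\zeta])$ which maps each $V_{J_j}$ to $V_{J_{j-1}}$.
\end{itemize}
For $r=1$ this means that $G$ is arbitrary and $D=0$. We take the lift $\hat D$ which strictly raises $\kappa(m)=\sum_jm_{J_j}$. Then $e^{\hat D}$ is defined on all vectors on whose support $\kappa$ is bounded below.

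\begin{theorem}\label{main}
Let $g$ be a solution of the $s$-component KP hierarchy, and let $u^m=\partial^2\log\tau^m$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The function $u^m$ is rational for every $m\in\supp\,g$.
\item[(b)] For some spectral parameter $\zeta$ and some constant in (\ref{zeta}), each $g^m$ is killed by a power of $\hat\zeta$.
\item[(c)] For some spectral parameter $\zeta$, some triangular pair $(G,D)$ and some Calogero--Moser quadruple one has, up to a constant factor,
\begin{equation}\label{answer}
g=e^{\hat D}\hat G\,g(X,Y,v,w).
\end{equation}
\end{enumerate}
All such data define a solution, and the same $\zeta$ serves in (b) and (c). Moreover, these conditions hold as soon as $u^m$ is rational for one interior point $m$ of the support.
\end{theorem}

The proof occupies Sections \ref{Spoles}--\ref{Sunb}.

\begin{remark}{\rm
Formula (\ref{answer}) is a determinant. Put $\mathbf G=e^DG$ and $E=\mathbf GH$. Let $\tau_E^m$ and $\omega^m_{ij}$ be the components of $g_E$ and of $\psi^+(\mathbf GC_j)\psi^-(B_i\mathbf G^{-1})g_E$. If $\tau_E^m\ne0$, Wick's theorem gives
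\[
\tau^m=\tau_E^m\,\det\big(X_{ij}+\omega^m_{ij}/\tau^m_E\big)_{1\le i,j\le N}.
\]
For instance, let $\zeta=z$ and $\mathbf G=1$, and write $\xi=\mathrm{diag}(\xi(t^{(a)},z))$. Then
\[
\tau^0=\det\Big(X+\Res_z\,(z-Y)^{-1}v\,e^{-\xi}\big[e^{\xi}w(z-Y)^{-1}\big]_+\Big),
\]
where $+$ denotes the non-negative powers of $z$.}
\end{remark}

\section{The poles of a rational solution}\label{Spoles}

The derivations $\partial/\partial t_k^{(a)}$ extend to the algebraic closure $\bar\K$, and their common constants are $\C$. The shifts $\sigma_1$, $\sigma_2$, $\sigma_1\sigma_2$ are exponentials of derivations. Hence they embed $\bar\K$ in $\bar\K[[z_1^{-1},z_2^{-1}]]$. Let $\LL$ be an algebraic closure of the field of fractions of this ring. The series $f\xx$ is defined for all $f$ in that field of fractions, and we call $f$ rational if $f\xx\in\LL(x)$. Partial derivatives and shifts of a rational element are rational. A prime denotes $d/dx$.

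\begin{proposition}\label{gauss}
Let $m\in\supp\,g$. The function $u^m$ is rational if and only if
\begin{equation}\label{qp}
(\partial-\lambda)^{d+1}\tau^m=0
\end{equation}
for some $d\ge0$ and some $\lambda=c+\sum_{a,k}c_{ak}t_k^{(a)}$ with complex coefficients.
\end{proposition}
\begin{proof}
Write $\tau=\tau^m$ and $u=u^m$. For such $\lambda$ one has
\begin{equation}\label{expand}
\tau\xx=e^{\lambda x+(\partial\lambda)x^2/2}\sum_{j\ge0}\frac{x^j}{j!}(\partial-\lambda)^j\tau ,
\end{equation}
so (\ref{qp}) implies that $u$ is rational. Assume conversely that $u$ is rational. For any $a,b$ put $\varrho=\rho\xx$. Then
\begin{equation}\label{logrho}
(\varrho'/\varrho)'=(\sigma_1-1)(\sigma_2-1)u\xx\in\LL(x).
\end{equation}

{\it Step 1: $\varrho$ is a rational function.} Since $\partial^2\ell_a=\partial_au$, the series $\ell_a\xx$, its shifts and $(\partial_a\ell_b)\xx$ have rational second derivatives. By (\ref{F1}) and (\ref{F5}), $\varrho$ therefore lies in a field $\LL(x,\Lambda_1,\dots,\Lambda_q)\subset\LL((x))$, where $\Lambda_i=\log(1-x/\eta_i)$ with distinct $\eta_i$. These logarithms are algebraically independent over $\LL(x)$.

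Let $\mathcal F=\LL(x,\Lambda_1,\dots,\Lambda_{q-1})$, and factor $\varrho=\varrho_0\prod_i(\Lambda_q-\theta_i)^{k_i}$ over $\bar{\mathcal F}$, with distinct $\theta_i$. As a rational function of $\Lambda_q$, the expression $(\varrho'/\varrho)'$ has at $\theta_i$ a double pole with coefficient $-k_i(\Lambda_q'-\theta_i')^2$. Here $\Lambda_q'\ne\theta_i'$, because the constants of $\bar{\mathcal F}(\Lambda_q)$ are $\LL$ and $\Lambda_q\notin\bar{\mathcal F}$. By (\ref{logrho}) all $k_i$ vanish, so $\varrho\in\mathcal F$. By induction $\varrho\in\LL(x)$.

{\it Step 2: the poles of $u\xx$.} Let $x_1,\dots,x_p\in\bar\K$ be these poles. On $u\xx$, the action of $\partial$ on the coefficients agrees with $d/dx$. Comparing the highest poles gives $\partial x_i=-1$.

Fix $i$, choose $a$ with $\partial x_i/\partial t^{(a)}_{n_a}\ne0$, and take $b=a$. The point $\eta=\sigma_1\sigma_2x_i$ depends on both $z_1$ and $z_2$. Hence it differs from all $x_j$, $\sigma_1x_j$ and $\sigma_2x_j$. It also differs from $\sigma_1\sigma_2x_j$ for $j\ne i$. Let $\nu_i\in\Z$ be the order of $\varrho$ at $\eta$. The left side of (\ref{logrho}) has principal part $-\nu_i/(x-\eta)^2$ at $\eta$. So the principal part of $u\xx$ at $x_i$ is $-\nu_i/(x-x_i)^2$. By (\ref{F1}),
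\[
\varrho''=-\frac{(\sigma_1-\sigma_2)(\partial_au)\xx}{z_1-z_2},
\]
which is regular at $\eta$. Therefore $\nu_i\ge0$.

{\it Step 3: the polynomial part.} Put $P=\prod_i(-x_i)^{\nu_i}$, so that $P\xx=\prod_i(x-x_i)^{\nu_i}$. Let $\lambda=\partial\log(\tau/P)\in\bar\K$. By Step 2, $\lambda\xx$ is a polynomial in $x$. For all $a,b$ we have
\[
\varrho'/\varrho=(\sigma_1-1)(\sigma_2-1)\big(\lambda\xx+P\xx'/P\xx\big).
\]
The logarithmic derivative of a rational function vanishes at $x=\infty$. Hence $(\sigma_1-1)(\sigma_2-1)\lambda=0$, and so $(\log\sigma_1)(\log\sigma_2)\lambda=0$. This says that all second partial derivatives of $\lambda$ vanish, so $\lambda$ has the required form. Finally, $(\partial-\lambda)^j\tau=(\tau/P)\,\partial^jP$, which is zero for $j>\sum_i\nu_i$.
\end{proof}

By (\ref{zeta}), this proves that (b) implies (a) in Theorem \ref{main}.

\section{From one component to all components}

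For $h\in\hat F$ put $h(x)=e^{x\hat\zeta}h$, and let $\U(h)\subset\C[[x]]$ be the span of the coordinates of $h(x)$. By (iv), this space is stable under $d/dx$. The equation $\hat\zeta^{d+1}h=0$ means that $\U(h)$ lies in the space $\C[x]_{\le d}$ of polynomials of degree at most $d$.

\begin{lemma}\label{product}
Let $\U_1,\dots,\U_k\subset\C[[x]]$ be non-zero subspaces, stable under $d/dx$, with $\U_1\cdots\U_k\subset\C[x]_{\le d}$. Then $\U_i\subset e^{\gamma_ix}\C[x]_{\le d}$ for some $\gamma_i\in\C$ with $\sum\gamma_i=0$.
\end{lemma}
\begin{proof}
Multiplying by fixed non-zero elements of the other spaces, we see that $\U_i$ is finite-dimensional. So it contains some $e^{\gamma_ix}$. The product of these exponentials is a polynomial, hence $\sum\gamma_i=0$. Now multiply $\U_i$ by the $e^{\gamma_jx}$, $j\neq i$.
\end{proof}

\begin{lemma}\label{concave}
Let $g$ be a solution with $\hat\zeta^{d+1}g^m=0$, and let $m^1,\dots,m^k$ be points of the support with sum $km$. Then $\U(g^{m^1})\cdots\U(g^{m^k})\subset\C[x]_{\le kd}$.
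\end{lemma}
\begin{proof}
By Lemma \ref{integral}, applied to $g(x)$, every element $f$ of this product space is integral over $\C[x]$. The space is stable under $d/dx$, so all derivatives of $f$ are integral too. Hence the Puiseux expansions of $f$ at finite points contain no fractional powers, since these would produce a pole after differentiation. Thus the algebraic function $f$ is unramified over $\C$. So it is rational, and, being integral, it is a polynomial.

For a product $f$ of coordinates, Lemma \ref{integral} gives an equation with $\deg a_i\le ikd$. Hence $\deg f\le kd$.
\end{proof}

\begin{proposition}\label{interior}
If $u^m$ is rational for an interior point $m$, then condition (b) holds.
\end{proposition}
\begin{proof}
By Proposition \ref{gauss}, there is a $\zeta$ with $\hat\zeta^{d+1}g^m=0$. Let $m'\in\supp\,g$, and write $m-m'$ as a sum of roots $\alpha_1+\cdots+\alpha_k$. Apply Lemmas \ref{concave} and \ref{product} to the points $m',m+\alpha_1,\dots,m+\alpha_k$. We find that $\U(g^{m'})$ is a finite-dimensional subspace of $e^{\gamma(m')x}\C[x]$, for a unique number $\gamma(m')$, and that
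\[
\gamma(m')+\sum_i\gamma(m+\alpha_i)=0 .
\]
The case $m'=m$ shows that $\alpha\mapsto\gamma(m+\alpha)$ extends additively to the root lattice. Hence $\gamma(m')=\sum_a\gamma_a(m'_a-m_a)$ for some $\gamma_a\in\C$. Replace $\zeta_a$ by $\zeta_a-\gamma_a$ and adjust the constant in (\ref{zeta}).
\end{proof}

A support need not have interior points, so we treat condition (a) separately.

\begin{proposition}\label{all}
Condition (a) implies condition (b).
\end{proposition}
\begin{proof}
Let $\lambda_m$ be the function in (\ref{qp}) for the charge $m$. Say that $f\ne0$ has {\it type} $\lambda$, where $\partial^2\lambda=0$, if $f\xx\in e^{\lambda x+(\partial\lambda)x^2/2}\LL(x)$. Types add under multiplication, and elements of distinct types are linearly independent. By (\ref{expand}), $\tau^m$ and its non-zero partial derivatives have type $\lambda_m$, and a shift $\sigma\tau^m$ has type $\sigma\lambda_m$.

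Fix $m$ in the support, and write $a\to b$ if $\beta_{ab}\ne0$. In this case $\beta_{ab}$ has type $\chi_{ab}=\lambda_{m+e_a-e_b}-\lambda_m$. We claim that $\chi_{ab}$ is a constant. The right side of (\ref{F3}) has type $0$, so $\chi_{ab}$ does not depend on $t^{(a)}$. Exchanging $m$ and $m+e_a-e_b$, we see that it does not depend on $t^{(b)}$. If it depended on a third set of times, the left side of the corresponding identity (\ref{F4}) would have two terms of distinct types, whereas the right side is zero or has a type. This proves the claim.

By (\ref{F5}), $\chi_{ab}+\chi_{ba}=0$ if $a\to b\to a$. By (\ref{F4}), for distinct $a,b,c$,
\begin{equation}\label{trans}
c\to a\to b\quad\mbox{implies}\quad c\to b\ \mbox{ and }\ \chi_{cb}=\chi_{ca}+\chi_{ab}.
\end{equation}

Now regard $\tau(t+y)$ as a solution over $\K$ in the variables $y$. Its coordinates of charge $m'$ are linear combinations of derivatives of $\tau^{m'}$. One of them is $\pm\tau^{m'}$, namely the one indexed by $\{(a,k)\,|\,k\ge-m'_a\}$. In the affine chart $\tau^m\ne0$ of the Grassmannian, the coordinates divided by $\tau^m$ are, up to sign, the minors of a matrix $\mathcal A$. The non-zero entries in the block $(a,b)$ of $\mathcal A$ have type $\chi_{ab}$, where $\chi_{aa}=0$. For $a\ne b$, the entry of this block in the first row and first column is $\pm\beta_{ab}$. Every non-zero minor of $\mathcal A$ has a type.

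Consider the undirected graph underlying the relation $\to$, and extend $\chi$ antisymmetrically to its edges. We show that $\chi$ sums to zero along every cycle. It suffices to treat cycles without chords. If such a cycle contains a directed path $c\to a\to b$, then by (\ref{trans}) it is a triangle and the sum is zero. Otherwise its arrows alternate, with sources $a_1,\dots,a_k$ and sinks $b_1,\dots,b_k$. Then the minor $\det(\pm\beta_{a_ib_j})$ has exactly two non-zero terms. As it is zero or has a type, these terms have the same type. This is the required relation.

Hence $\chi_{ab}=\gamma_a-\gamma_b$ for some $\gamma_a\in\C$. Expanding the minor $\tau^{m'}/\tau^m$, we obtain $\lambda_{m'}=\lambda_m+\sum_a\gamma_a(m'_a-m_a)$. So the operators $\partial-\lambda_{m'}$ are the restrictions of a single operator (\ref{zeta}).
\end{proof}

The same lemmas describe a single component at an arbitrary point of the support.

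\begin{corollary}
Every non-zero component $\tau^m$ of a solution is a product of interior components of solutions of smaller (or equal) hierarchies, in disjoint sets of times. The function $u^m$ is rational if and only if the potential of each factor is.
\end{corollary}
\begin{proof}
If $m+\alpha\notin\supp\,g$ for a root $\alpha$, then Lemma \ref{rado} gives a proper non-empty $J$ for which $m_J$ is minimal on the support. By Lemma \ref{face}, $\tau^m$ factors, and we continue with the factors. Since $\U(h_1\otimes h_2)=\U(h_1)\U(h_2)$, the second assertion follows from Proposition \ref{gauss} and Lemma \ref{product}.
\end{proof}

\section{Tau-functions of bounded degree}

Fix $\zeta$. If $p_0\ne0$, then $W$ is the graph of a map $A:H\to V_-$. From $\psi^+(f+Af)g=0$ and $\langle0|\psi^+(V_-)=0$ we get
\begin{equation}\label{graph}
p_0\,\phi(Af)=\langle0|\psi^+(f)\psi^-(\phi)|g\rangle,\qquad f\in H,\ \phi\in H^\perp .
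\end{equation}
On $V_-$ write $\zeta=\zeta_-+\epsilon$, where $\epsilon:V_-\to\C^n$ takes the coefficient of $\zeta^{-1}$ and $\zeta_-$ preserves $V_-$.

Suppose that the coordinates of $g(x)=e^{x\hat\zeta}g$ are polynomials. Then $g(x)$ is a solution over $\C(x)$. Differentiating $\psi^+(f)g(x)=0$, we see that its subspace $W(x)$ is stable under $d/dx-\zeta$. For the graph of a map $A(x)$, this stability is equivalent to the Riccati equation
\begin{equation}\label{ric}
A'=\zeta_-A-A\zeta-A\epsilon A .
\end{equation}
(For Riccati equations in KP theory see, e.g., \cite{DM}.)

\begin{lemma}\label{flowCM}
Choose the constant in (\ref{zeta}) so that $\hat\zeta g_H=0$. For every Calogero--Moser quadruple, $g(X,Y,v,w)$ is a solution, and
\[
e^{x\hat\zeta}g(X,Y,v,w)=g(X+x,Y,v,w)=x^Ng_H+O(x^{N-1}).
\]
\end{lemma}
\begin{proof}
Put $Z=(X+x)^{-1}$. Over $\C(x)$, the vector $g(X+x,Y,v,w)$ is the solution corresponding to the graph of $A=CZB$, and $p_0=\det(X+x)$. We have $\zeta_-C=CY$ and $B\epsilon C=vw$, and $B\zeta=YB$ on $H$. So by (\ref{CM}),
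\[
\zeta_-A-A\zeta=C[Y,Z]B=CZ(vw-1)ZB=A\epsilon A+A'.
\]
Thus (\ref{ric}) holds. By (i), $(d/dx-\hat\zeta)g(X+x,Y,v,w)$ is then a multiple of $g(X+x,Y,v,w)$. By (\ref{graph}), its coordinate indexed by $S_0$ equals
\[
p_0'-p_0\,\tr(\epsilon A|_{\C^n})=p_0\big(\tr\,Z-\tr(Zvw)\big)=-p_0\,\tr(Z[X,Y])=0 .
\]
So the multiple is zero, which proves the first equality. The second is clear from (\ref{vector}). It follows that $g(X,Y,v,w)\ne0$, and it satisfies (\ref{KP}) by continuity.
\end{proof}

\begin{proposition}\label{real}
Let $g$ be a solution such that the coordinates of $g(x)$ are polynomials and $p_0(x)\ne0$. Assume that, for $f\in\C^n$, all coefficients of $A(x)f$ vanish at $x=\infty$. Then $g$ is a multiple of $g(X,Y,v,w)$, for a Calogero--Moser quadruple which is unique up to conjugation.
\end{proposition}
\begin{proof}
Equation (\ref{ric}) expresses $A\zeta f$ through $Af$ and $A|_{\C^n}$. By induction, $A(x)f$ vanishes at infinity for all $f\in H$. Write $A(x)=\sum_{k\ge0}A_kx^{-k-1}$.

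On sequences of elements of $V_-$, let $T$ be the left shift and let $C$ take the zeroth term. For $f\in H$ put $Bf=(A_kf)_{k\ge0}$, and let $\mathcal X=\sum_jT^jBH$. Then $A_k=CT^kB$, and an element $y\in\mathcal X$ is determined by the vectors $CT^ky$. By (\ref{graph}), $p_0(x)A(x)$ has polynomial entries, so $p_0(T)=0$ on $\mathcal X$.

Put $M=B\epsilon C-1$. The coefficient of $x^{-k-1}$ in (\ref{ric}) reads
\begin{equation}\label{coef}
\zeta_-CT^kB-CT^kB\zeta=\sum_{i+l=k-1}CT^iMT^lB .
\end{equation}
Define an operator $Y$ on $\mathcal X$ by
\[
Y(T^jBf)=T^jB\zeta f+\sum_{i+l=j-1}T^iMT^lBf .
\]
To see that it is well defined, let $y$ be a sum of vectors $T^jBf$. Equation (\ref{coef}), with $k+j$ in place of $k$, gives
\[
CT^kYy=\zeta_-CT^ky-\sum_{i+l=k-1}CT^iMT^ly ,
\]
which depends only on $y$. These formulas show that
\[
YB=B\zeta,\qquad CY=\zeta_-C,\qquad [Y,T]=B\epsilon C-1 .
\]

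The space $\mathcal X$ is finite-dimensional. Indeed, $[Y,T]\equiv-1$ modulo operators of finite rank, so $[Y,q(T)]\equiv-q'(T)$ for every polynomial $q$. Starting from $p_0(T)=0$ and differentiating repeatedly, we find that the identity has finite rank.

Put $X=-T$, $v=B|_{\C^n}$ and $w=\epsilon C$. Then (\ref{CM}) holds, $B$ and $C$ are the maps attached to this quadruple, and $A(x)=C(X+x)^{-1}B$. Hence $g(x)=\theta(x)g(X+x,Y,v,w)$ with $\theta\in\C(x)$. By Lemma \ref{flowCM}, $\theta'/\theta$ is constant. So $\theta$ is constant.

For uniqueness, note that by Lemma \ref{flowCM} any quadruple representing $g$ has size $N=\deg g(x)=\dim\mathcal X$. For such a quadruple, $y\mapsto(C(-X)^ky)_{k\ge0}$ maps $\sum_kX^kBH\subset\C^N$ onto $\mathcal X$. So this sum is $\C^N$ and the map is an isomorphism. It identifies $X$, $B$, $C$ with the operators constructed above. Then $Y$ is determined by $YB=B\zeta$ and (\ref{CM}).
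\end{proof}

\begin{theorem}\label{bounded}
The solutions $g$ such that $\hat\zeta^{N+1}g=0\ne\hat\zeta^Ng$, for some constant in (\ref{zeta}), are exactly the non-zero multiples of the vectors $\hat G\,g(X,Y,v,w)$, where $G\in GL_n(\C((\zeta^{-1})))$ and the quadruple has size $N$. The subspace $GH$ is determined by $g$. Given $g$ and $G$, the quadruple is unique up to conjugation.
\end{theorem}
\begin{proof}
By Lemma \ref{flowCM} and (iii), these vectors have the stated property, and $\hat\zeta^Ng$ is proportional to $g_{GH}$.

Conversely, the leading coefficient of $g(x)$ is a solution $g_E$ killed by $\hat\zeta$. So $\zeta E\subset E$. As is well known, such an $E\in\Gr(V)$ is a free $\C[\zeta]$-module of rank $n$ which spans $V$ over $\C((\zeta^{-1}))$, that is, $E=GH$. The polynomial $\hat G^{-1}g(x)$ has leading coefficient proportional to $g_H$. By (\ref{graph}), its matrix $A(x)$ vanishes at infinity. Now apply Proposition \ref{real}.
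\end{proof}

\section{Tau-functions of unbounded degree}\label{Sunb}

We complete the proof of Theorem \ref{main} by showing that (b) and (c) are equivalent, with the same $\zeta$.

\medskip\noindent
{\bf (c) implies (b).} The vector $h=\hat G\,g(X,Y,v,w)$ is a solution killed by a power of $\hat\zeta$, and $\kappa$ is bounded on its support. So $g=e^{\hat D}h$ is a solution. We have $[\hat\zeta,\hat D]=\widehat{[\zeta,D]}$, since both sides strictly raise $\kappa$, and $\mathrm{ad}\,\zeta$ lowers the order of $D$. Hence each $\hat D^kh$ is killed by a power of $\hat\zeta$. Only finitely many $k$ contribute to a given $g^m$.

\medskip\noindent
{\bf (b) implies (c).} Let $g=g_W$.

{\it Step 1: the blocks.} Choose a maximal chain $\emptyset=J_0\subset\dots\subset J_r=\{1,\dots,s\}$ of subsets such that $W\cap V_{J_j}\in\Gr(V_{J_j})$. Put $I_j=J_j\setminus J_{j-1}$, and let $W_j$ be the projection of $W\cap V_{J_j}$ to $V_{I_j}$. By Lemma \ref{face}, each $m_{J_j}$ is bounded below on the support, and the part of $g$ where they are all minimal is
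\begin{equation}\label{lowest}
g_{W_1}\otimes\cdots\otimes g_{W_r}.
\end{equation}
Suppose that $W_j\cap V_{J'}\in\Gr(V_{J'})$ for a proper non-empty $J'\subset I_j$. Then $J_{j-1}\cup J'$ could be added to the chain, because $W\cap V_{J_{j-1}\cup J'}$ is an extension of $W_j\cap V_{J'}$ by $W\cap V_{J_{j-1}}$. So there is no such $J'$. By Lemmas \ref{rado} and \ref{face}, the support of $g_{W_j}$ contains all charges with the given total.

Apply Lemma \ref{product} to the components of (\ref{lowest}), varying one factor at a time. It shows that each $g_{W_j}$ satisfies (b). Let $d(m)\ge0$ be the degree in $x$ of $g_{W_j}^m(x)$. Lemma \ref{concave} gives
\[
d(m+\alpha)+d(m-\alpha)\le2d(m)
\]
for all roots $\alpha$. A non-negative concave function on $\Z$ is constant, so $d$ is constant. By Theorem \ref{bounded}, $g_{W_j}=\hat G_j\,g(X_j,Y_j,v_j,w_j)$.

{\it Step 2: a triangular matrix.} Let $G=\bigoplus G_j$ and $\tilde g=\hat G^{-1}g$. For a suitable constant in (\ref{zeta}) we have $\tilde g(x)=\hat G^{-1}g(x)$, and by (iv) this vector has polynomial coordinates. On its support all $m_{J_j}\ge0$. The part where they all vanish is proportional to $\bigotimes_jg(X_j+x,Y_j,v_j,w_j)$. In particular $p_0(x)\ne0$, and the subspace $\tilde W(x)$ is the graph of a map $A(x)$.

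Let $\Sigma=(1+A(x))|_{\C^n}$. This is an $n\times n$ matrix of the form $1+O(\zeta^{-1})$, with columns in $\tilde W(x)$. By (\ref{graph}), it is block upper triangular, and its diagonal blocks are $1+O(x^{-1})$. Moreover, the coefficients of $p_0(\Sigma-1)$ have the form
\[
\langle0|\hat G^{-1}\psi^+(Gf)\psi^-(\phi G^{-1})|g(x)\rangle .
\]
Since $\langle0|\hat G^{-1}$ is a finite combination of coordinates, they involve only a fixed finite set of components of $g(x)$. So they are polynomials of bounded degree, and $\Sigma$ has entries in $\C[[\zeta^{-1}]]((x^{-1}))$.

{\it Step 3: removing the growth.} For a differential operator $U$, let $U(x)=e^{x\zeta}Ue^{-x\zeta}$. It is obtained from $U$ by the substitution $\partial_\zeta\mapsto\partial_\zeta-x$.

Suppose that the blocks $\Sigma_{ij}$ with $0<j-i<\delta$ are $O(x^{-1})$, and that those with $j-i=\delta$ form a matrix $Q(\zeta)x^k+O(x^{k-1})$ with $k\ge0$. Here $Q=O(\zeta^{-1})$. Apply the operator $1-Q(\zeta)(x-\partial_\zeta)^k$ to the columns of $\Sigma$. This does not change the blocks with $j-i<\delta$, and it makes those with $j-i=\delta$ of order $O(x^{k-1})$. It also preserves the form $1+O(\zeta^{-1})$. After finitely many steps we obtain a block unitriangular differential operator $U=e^{D_1}$ such that $U(x)\Sigma-1$ is both $O(\zeta^{-1})$ and $O(x^{-1})$.

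Put $h=e^{\hat D_1}\tilde g$. Then $h(x)=e^{\hat D_1(x)}\tilde g(x)$, and only finitely many terms of the exponential contribute to each coordinate. So $h(x)$ has polynomial coordinates, with the same $p_0(x)$. Its subspace $U(x)\tilde W(x)$ contains the columns of $U(x)\Sigma$. Therefore $h$ satisfies the hypotheses of Proposition \ref{real}, and $h$ is a multiple of some $g(X,Y,v,w)$. Finally,
\[
g=\hat Ge^{-\hat D_1}h=e^{\hat D}\hat Gh,\qquad D=-GD_1G^{-1}.
\]
Together with Propositions \ref{gauss}, \ref{interior} and \ref{all}, this proves Theorem \ref{main}.\hfill$\square$

\medskip
When the degrees are unbounded, we make no uniqueness claim for the data in (\ref{answer}).

\section{Polynomial tau-functions and the $(n_1,\dots,n_s)$-KdV}

In this section $\zeta_a=z^{n_a}$, so that $\hat\zeta=\partial$ and $H=\C[z]^s$. A solution $g_W$ lies in $F$ if and only if $\zeta^LH\subset W\subset\zeta^{-L}H$ for some $L$. The group $GL_n(\C[\zeta,\zeta^{-1}])$ preserves this condition.

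\begin{theorem}\label{poly}
(a) If $\tau^m$ is a polynomial for one interior point $m$ of the support of a solution, then the solution is a polynomial tau-function. In particular, it is given by the determinant formula of \cite{KL2}.

(b) Fix one $G$ in each coset of $GL_n(\C[\zeta,\zeta^{-1}])/GL_n(\C[\zeta])$. Then
\[
(G;X,Y,v,w)\mapsto\hat G\,g(X,Y,v,w)
\]
is a bijection from the pairs, consisting of such a $G$ and a conjugacy class of Calogero--Moser quadruples with $Y$ nilpotent, onto the polynomial tau-functions up to a constant factor. The size $N$ of the quadruple is the degree of $\tau$ along $\partial$. The polynomial tau-functions of the $(n_1,\dots,n_s)$-KdV hierarchy are those with $N=0$.
\end{theorem}
\begin{proof}
(a) Let $\E_0$ be the largest energy of a non-zero coordinate of charge $m$. Let $p_S\ne0$ have charge $m+\mu$, and write $-\mu$ as a sum of $k=\frac12\sum|\mu_a|$ roots $\alpha_j$. Multiply $p_S$ by non-zero coordinates of charges $m+\alpha_j$, and apply Lemma \ref{integral} to the product. Some $a_i$ is non-zero at $g$. Therefore
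\[
\tfrac12\sum_a(m_a+\mu_a)^2\le\E(S)\le(k+1)\E_0 .
\]
This bounds $\mu$, and then $\E(S)$. So only finitely many $p_S$ are non-zero.

(b) If $Y$ is nilpotent, the series defining $B$ and $C$ are finite, so $g(X,Y,v,w)\in F$. Conversely, a solution $g\in F$ is killed by a power of $\partial$. In Theorem \ref{bounded} we have $g_E\in F$, so $E=GH$ for exactly one of the chosen $G$. Replacing $g$ by $\hat G^{-1}g$, we may assume that $g=g(X,Y,v,w)\in F$.

It remains to show that $Y$ is nilpotent. All vectors $\partial^jg$ lie in one window. By (\ref{graph}), $A(x)\zeta^L=0$ for some $L$, that is, $CX^kY^LB=0$ for all $k$. The last paragraph of the proof of Proposition \ref{real} now gives $Y^LB=0$, so $Y^Lv=0$. Let $\pi$ be the spectral projection of $Y$ for its non-zero eigenvalues. Then $\pi v=0$, and (\ref{CM}) gives $\tr\,\pi=\tr(\pi vw)=0$. Hence $Y$ is nilpotent.

Finally, $N=0$ means that $\zeta W\subset W$. Then $g$ is an eigenvector of all the operators $\sum_a\partial/\partial t^{(a)}_{jn_a}$, $j\geq1$, with eigenvalue zero since $g\in F$. These are the equations of the reduction in \cite{KL2}.
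\end{proof}

\section{The 2-component KP hierarchy}

Let $s=2$ and $n_1=n_2=1$. Let $R$ be a continuous operator from the second component of $V$ to the first, and let $g=e^{\hat R}|0\rangle$. Put
\[
f(t)=\Res_z\ e^{\xi(t^{(1)},z)}\,R\,e^{-\xi(t^{(2)},z)}.
\]
The components of $g$ are minors of the matrix of $e^{\xi(t^{(1)},z)}Re^{-\xi(t^{(2)},z)}$. They vanish for charges $(k,-k)$ with $k<0$, and
\[
\tau^{(0,0)}=1,\qquad \tau^{(k,-k)}=\pm\det\big(\partial_1^i\partial_2^jf\big)_{0\le i,j<k}\quad(k>0).
\]

First take $R=\varphi(z)\partial_z$, where $\varphi\in\C((z^{-1}))$ is not a rational function. This is (\ref{answer}) with $\zeta=z$, $G=1$, $D=R$ and $N=0$. We have $f\xx=f-xh$, where
\[
h=\Res_z\ \varphi(z)\,e^{\xi(t^{(1)}-t^{(2)},z)} .
\]
The coefficient of $x^k$ in $\tau^{(k,-k)}\xx$ is, up to sign, the Wronskian of $h,\partial_1h,\dots,\partial_1^{k-1}h$ in $t_1^{(1)}$. It is non-zero, since $\varphi$ is not rational. Thus $\tau^{(k,-k)}$ has degree exactly $k$ along $\partial$. All potentials are rational, and all charges $(k,-k)$ with $k\ge1$ are interior, but the degrees are unbounded. So the operator $D$ in Theorem \ref{main} cannot be omitted.

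Next let $R$ multiply the constant term of a series by $\varphi(z)=\sum_j\varphi_jz^{-j-1}$, where $\sum_j\varphi_jx^j/j!=e^{x^3}$. Then $f\xx=e^{x^3}$ at $t=0$. By Proposition \ref{gauss} and (\ref{expand}), $u^{(1,-1)}$ is not rational, although $\tau^{(0,0)}=1$. So the condition that $m$ be interior is necessary in the last assertion of Theorem \ref{main} and in Theorem \ref{poly}(a).

\begin{thebibliography}{99}
\bibitem{BGK} V. Baranovsky, V. Ginzburg, A. Kuznetsov, Wilson's Grassmannian and a noncommutative quadric, Int. Math. Res. Not. (2003), 1155--1197.
\bibitem{BN} D. Ben-Zvi, T. Nevins, $\mathcal D$-bundles and integrable hierarchies, J. Eur. Math. Soc. 13 (2011), arXiv:math/0603720.
\bibitem{BGKa} M. Bergvelt, M. Gekhtman, A. Kasman, Spin Calogero particles and bispectral solutions of the matrix KP hierarchy, arXiv:0806.2613.
\bibitem{CS} O. Chalykh, A. Silantyev, KP hierarchy for the cyclic quiver, arXiv:1512.08551.
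\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations III, J. Phys. Soc. Japan 50 (1981), 3806--3812.
\bibitem{DM} A. Dimakis, F. M\"uller-Hoissen, Weakly nonassociative algebras, Riccati and KP hierarchies, arXiv:nlin/0701010.
\bibitem{GH} J. Gibbons, T. Hermsen, A generalisation of the Calogero--Moser system, Physica D 11 (1984), 337--348.
\bibitem{KL1} V. G. Kac, J. W. van de Leur, The $n$-component KP hierarchy and representation theory, J. Math. Phys. 44 (2003), 3245--3293.
\bibitem{KL2} V. G. Kac, J. W. van de Leur, Polynomial tau-functions for the multicomponent KP hierarchy, Publ. Res. Inst. Math. Sci. 58 (2022), 1--19, arXiv:1901.07763.
\bibitem{KRL} V. G. Kac, N. Rozhkovskaya, J. W. van de Leur, Polynomial tau-functions of the KP, BKP, and the $s$-component KP hierarchies, arXiv:2005.02665.
\bibitem{KFA} R. E. Kalman, P. L. Falb, M. A. Arbib, Topics in Mathematical System Theory, McGraw-Hill, 1969.
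\bibitem{Kr} I. M. Krichever, Rational solutions of the Kadomtsev--Petviashvili equation and integrable systems of $N$ particles on a line, Funct. Anal. Appl. 12 (1978), 59--61.
\bibitem{KBBT} I. Krichever, O. Babelon, E. Billey, M. Talon, Spin generalization of the Calogero--Moser system and the matrix KP equation, arXiv:hep-th/9411160.
\bibitem{PZ} V. Pashkov, A. Zabrodin, Spin generalization of the Calogero--Moser hierarchy and the matrix KP hierarchy, arXiv:1712.06943.
\bibitem{R} R. Rado, A theorem on independence relations, Quart. J. Math. 13 (1942), 83--89.
\bibitem{S} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, RIMS Kokyuroku 439 (1981), 30--46.
\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.
\bibitem{Sh} T. Shiota, Calogero--Moser hierarchy and KP hierarchy, J. Math. Phys. 35 (1994), 5844--5849.
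\bibitem{T} A. Tacchella, On rational solutions of multicomponent and matrix KP hierarchies, arXiv:1011.1427.
\bibitem{Teo} L.-P. Teo, The multicomponent KP hierarchy: differential Fay identities and Lax equations, J. Phys. A 44 (2011), 225201.
\bibitem{W1} G. Wilson, Collisions of Calogero--Moser particles and an adelic Grassmannian, Invent. Math. 133 (1998), 1--41.
\bibitem{W2} G. Wilson, Notes on the vector adelic Grassmannian, arXiv:1507.00693.
\end{thebibliography}

\end{document}
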